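\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\init}{in}

\title{Twisted Edges and Semidefinite Lifts of Quadratic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F\subset\R^n$ be a compact convex semialgebraic set and let $\Q(F)$ be the convex hull of the pairs $(x,xx^T)$ with $x\in F$. We show that a semidefinite representation of $\Q(F)$ constrains the singularities of $\partial F$: every $k$-dimensional boundary stratum with normal cones of the maximal dimension $n-k$ lies in a $(k+1)$-dimensional affine space. It follows that the two-trust-region problem has no exact semidefinite formulation in any dimension $n\ge3$, and we determine all transversal pairs of ellipsoids that are exceptions. We also show that no product of two non-polyhedral convex bodies has such a formulation, and we classify the smoothly bounded domains on a sphere that have one.
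\end{abstract}

\section{Introduction}

Minimizing a nonconvex quadratic function over a compact set $F\subset\R^n$ amounts to minimizing an affine function over the \emph{quadratic hull}
\[
\Q(F):=\conv\{(x,xx^T)\mid x\in F\}.
\]
A single semidefinite program solves this problem for all objectives when $\Q(F)$ is a \emph{spectrahedral shadow}, that is, a linear image of an affine section of a cone of positive semidefinite matrices. It is a basic problem in quadratic programming to decide for which $F$ this happens; see the survey \cite{Bu15}.

The answer is positive for an ellipsoid, by the S-lemma. It remains positive after one linear cut \cite{SZ03}, and after several cuts that do not meet in the feasible set \cite{BA13,BY15}. It is also positive for polytopes of dimension at most three \cite{AB10}. In the other direction, Scheiderer \cite{Sch18} found the first convex semialgebraic sets that are not spectrahedral shadows. Bodirsky, Kummer and Thom \cite{BKT} proved that $\Q(F)$ is not a shadow for a simplex of dimension at least four, and Nishijima \cite{Ni26} extended this to bases of symmetric cones of rank at least five.

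In this paper we give an obstruction that applies to arbitrary convex semialgebraic sets and already appears in dimension three. For $P\in F$ let $N_F(P)$ be the \emph{normal cone}, consisting of the linear forms that attain their minimum over $F$ at $P$. If $P$ lies on a $k$-dimensional manifold $M\subset F$, then $\dim N_F(P)\le n-k$. Equality holds, for instance, along a stratum cut out by convex constraints with independent gradients. The following is Theorem~\ref{thm:flat} below.

\begin{theorem*}
Let $F\subset\R^n$ be compact, convex and semialgebraic, and assume that $\Q(F)$ is a spectrahedral shadow. Let $M\subset F$ be a connected Nash\footnote{Nash means real analytic and semialgebraic.} manifold of dimension $k\ge1$ with $\dim N_F(P)=n-k$ for all $P\in M$. Then $M$ lies in an affine space of dimension $k+1$.
\end{theorem*}

In particular, every edge of such a body in $\R^3$ is a plane curve.

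The proof passes to initial forms for a valuation adapted to an edge. The parameter $s$ along the edge has weight $1$, and the distance $\rho$ from the edge has weight $3$. A semidefinite lift then degenerates to a sum of squares representation of
\begin{equation}\label{eq:model}
(\rho+s^3-s)^2+\rho\,(\kappa-s),\qquad \kappa\in\R,
\end{equation}
in which fractional powers of $\rho$ may occur, but only integer powers of $s$. We show that no such representation exists. The starting point is Scheiderer's necessary condition \cite{Sch18}, in the form given by Fawzi \cite{Fa21}. Sums of squares with fractional exponents were used as an obstruction in \cite{BKT}.

There are two groups of applications.

\paragraph{Two trust regions.}
The problem of Celis, Dennis and Tapia \cite{CDT} is to minimize a quadratic function over the intersection of two ellipsoids. It can be solved to any accuracy in polynomial time \cite{Bi16}. Whether it has an exact semidefinite formulation is a long-standing question \cite{BA13,Bu15}, and increasingly strong relaxations have been proposed \cite{BA13,An17,Bu23,BA26}. We show that no such relaxation can be exact for all objectives, whatever its size (Theorem~\ref{thm:cdt} and Example~\ref{ex:cdt}).

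\begin{theorem*}
Let $n\ge3$ and let $E_i=\{q_i\le0\}\subset\R^n$, $i=1,2$, be ellipsoids whose boundaries meet and are transversal. Then $\Q(E_1\cap E_2)$ is a spectrahedral shadow if and only if $q_2-\lambda q_1$ is a product of two affine functions for some $\lambda\in\R$.
\end{theorem*}

\paragraph{Products and spherical domains.}
Constraints on separate groups of variables are already enough to exclude a lift. On the sphere, the theorem of Burer and Yang \cite{BY15} has a converse. See Corollaries~\ref{cor:prod} and~\ref{cor:sphere}.

\begin{corollary*}
If $F_1,F_2$ are semialgebraic convex bodies and neither is a polytope, then $\Q(F_1\times F_2)$ is not a spectrahedral shadow. If $D\subset S^{n-1}$, $n\ge3$, is a compact domain with Nash boundary, then $\Q(D)$ is a spectrahedral shadow if and only if every boundary component of $D$ is a round sphere.
\end{corollary*}

We do not obtain a classification of all $F$. Our obstruction says nothing about bodies with smooth boundary, about the plane, or about two ellipsoids whose boundaries meet in two crossing hyperplane sections.

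In \S\ref{sec:not} we collect the facts on semidefinite lifts that we use. The main theorem is proved in \S\ref{sec:main}. The applications follow in \S\ref{sec:cdt} and \S\ref{sec:prod}.

\section{Notation}\label{sec:not}

A \emph{quadratic} is a real polynomial of degree at most two, and \emph{shadow} is short for spectrahedral shadow. A \emph{convex body} is a compact convex set with nonempty interior. Throughout, $F$ is compact and semialgebraic. We assume convexity only where we say so.

Every quadratic $f$ corresponds to an affine function of $(x,xx^T)$, and this function is nonnegative on $\Q(F)$ exactly when $f\ge0$ on $F$. Whether $\Q(F)$ is a shadow does not depend on the choice of affine coordinates.

\begin{lemma}\label{lem:ops}
\begin{itemize}
\item[(i)] If $\Q(F)$ is a shadow and $f$ is a quadratic with $f\ge0$ on $F$, then $\Q(F\cap\{f=0\})$ is a shadow. In particular, $\Q(F\cap H)$ is a shadow for every affine subspace $H$.
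\item[(ii)] If $\Q(F_1)$ and $\Q(F_2)$ are shadows, so is $\Q(F_1\cup F_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the set in question is the intersection of $\Q(F)$ with the zero set of the affine function given by $f$. For a subspace $H$, let $f$ be the sum of the squares of its equations. Part (ii) holds because the convex hull of a finite union of bounded shadows is a shadow \cite{HN09}.
\end{proof}

For a real vector space $U$ of functions, let $\Sigma U^2$ denote the set of finite sums of squares of elements of $U$. The next lemma is the criterion of \cite{Sch18,Fa21}; see also \cite{GPT13}. We recall its short proof.

\begin{lemma}\label{lem:factor}
If $\Q(F)$ is a shadow, there is a finite-dimensional space $U$ of semialgebraic functions on $F$ such that every quadratic that is nonnegative on $F$ belongs to $\Sigma U^2$.
\end{lemma}

\begin{proof}
Write $\Q(F)=\pi(\{A\in L\mid A\succeq0\})$, with $L$ an affine space of symmetric matrices. After restricting to a face of the semidefinite cone, we may assume that $L$ contains a positive definite matrix. Choose a semialgebraic map $x\mapsto A(x)\in L$ with $A(x)\succeq0$ and $\pi(A(x))=(x,xx^T)$.

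Let $f\ge0$ on $F$. By semidefinite duality there are $B\succeq0$ and $b\ge0$ with
\[
f(x)=b+\langle B,A(x)\rangle=b+\|B^{1/2}A(x)^{1/2}\|^2\qquad(x\in F).
\]
Let $U$ be spanned by $1$ and the entries of $A(x)^{1/2}$.
\end{proof}

We also need the standard Puiseux expansion with a parameter.

\begin{lemma}\label{lem:puiseux}
Let $\varphi$ be a semialgebraic function on $J\times(0,\rho_0)$, where $J$ is an open interval. For all but finitely many $t_0\in J$ there are integers $d,m\ge1$ such that, near $(t_0,0)$, the function $\rho^m\varphi(t,\rho)$ is given by a convergent power series in $t-t_0$ and $\rho^{1/d}$.
\end{lemma}

\begin{proof}
The set of discontinuities of $\varphi$ has dimension at most one, so its closure meets $\{\rho=0\}$ in finitely many points. Moreover, $\varphi$ is a root of a polynomial in $\R[t,\rho][T]$ that is squarefree in $T$. Write the product of its leading coefficient and its discriminant as $\rho^e\Delta(t,\rho)$ with $\Delta(t,0)\not\equiv0$. Take $t_0$ outside the finite set above and with $\Delta(t_0,0)\ne0$.

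The roots form a finite unramified cover of the product of a complex disc around $t_0$ with a punctured disc around $0$. They are therefore holomorphic functions of $(t,\rho^{1/d})$ for some $d$, with at most a pole along $\rho=0$. By continuity, $\varphi$ agrees with one of them.
\end{proof}

The only positive result we use is the following.

\begin{theorem*}[\cite{BY15}]
Let $F=\{x\mid \|x\|\le1,\ \ell_1(x)\ge0,\dots,\ell_m(x)\ge0\}$, with affine functions $\ell_i$ no two of which have a common zero in the unit ball. Then the semidefinite relaxation strengthened by the RLT and SOC-RLT constraints is exact for every quadratic objective. Hence $\Q(F)$ is a shadow.
\end{theorem*}

\section{Initial forms of semidefinite lifts}\label{sec:main}

Give the monomial $s^i\rho^q$ the weight $i+3q$. Let $\mathcal O_d$ be the ring of series $\rho^{-m}\psi(s,\rho^{1/d})$, where $m\ge0$ and $\psi$ is a convergent real power series. For $0\ne\varphi\in\mathcal O_d$, let $v(\varphi)$ be the least weight occurring in $\varphi$. The terms of that weight form the \emph{initial form} $\init(\varphi)\in\R[s,\rho^{\pm1/d}]$. On the box $\mathcal B:=[0,1]\times[1,2]$ we have uniform convergence
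\begin{equation}\label{eq:conv}
\eps^{-v(\varphi)}\varphi(\eps s,\eps^3\rho)\longrightarrow\init(\varphi)(s,\rho)\qquad(\eps\to0^+).
\end{equation}

\begin{proposition}\label{prop:limit}
Let $U\subset\mathcal O_d$ be finite-dimensional. Let $g_j\in\Sigma U^2$ and let $\eps_j\to0^+$. If $g_j(\eps_js,\eps_j^3\rho)$ converges uniformly on $\mathcal B$ to a polynomial $g$, then $g$ is a sum of squares in $\R[s,\rho^{\pm1/d}]$.
\end{proposition}

\begin{proof}
Order the monomials by weight, and break ties by the exponent of $s$. Gaussian elimination gives a basis $\varphi_1,\dots,\varphi_r$ of $U$ whose least monomials are distinct. The initial forms of this basis are therefore linearly independent.

Let $\Phi$ be the vector with entries $\init(\varphi_i)$, and let $\Phi_j$ be the vector with entries $\eps_j^{-v(\varphi_i)}\varphi_i(\eps_js,\eps_j^3\rho)$. There are matrices $G_j\succeq0$ with
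\[
g_j(\eps_js,\eps_j^3\rho)=\Phi_j^TG_j\Phi_j .
\]
Integrating over $\mathcal B$ shows that the numbers $\langle G_j,\int_{\mathcal B}\Phi_j\Phi_j^T\rangle$ are bounded. By \eqref{eq:conv}, the matrices $\int_{\mathcal B}\Phi_j\Phi_j^T$ converge to $\int_{\mathcal B}\Phi\Phi^T$, which is positive definite. Hence the $G_j$ are bounded.

A limit point $G\succeq0$ satisfies $g=\Phi^TG\Phi$ on $\mathcal B$. This equality then holds in $\R[s,\rho^{\pm1/d}]$.
\end{proof}

\begin{lemma}\label{lem:model}
For all $\kappa\in\R$ and $d\ge1$, the polynomial \eqref{eq:model} is not a sum of squares in $\R[s,\rho^{\pm1/d}]$.
\end{lemma}

\begin{proof}
Put $C:=s^3-s$ and $g:=(\rho+C)^2+\rho(\kappa-s)$. Suppose that $g=\sum_i\varphi_i^2$, and write $\varphi_i=\sum_q\rho^q\,p_{i,q}(s)$.

In a sum of real squares, neither the terms of highest weight nor the terms of lowest order in $\rho$ can cancel. The highest weight in $g$ is $6$. So whenever $p_{i,q}\ne0$ we have
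\begin{equation}\label{eq:deg}
q\ge0\qquad\text{and}\qquad 3q+\deg p_{i,q}\le3 .
\end{equation}
For each root $r\in\{0,1,-1\}$ of $C$ we have $g(r,\rho)=O(\rho)$ as $\rho\to0^+$, and hence $\varphi_i(r,\rho)=O(\rho^{1/2})$. Thus $C$ divides $p_{i,q}$ for all $q<1/2$. Together with \eqref{eq:deg} this gives
\[
p_{i,0}=c_iC\ \text{ with } c_i\in\R,\qquad p_{i,q}=0\ \text{ for } 0<q<\tfrac12 .
\]
Also by \eqref{eq:deg}, $p_{i,1}$ is constant and $\deg p_{i,1/2}\le1$. Comparing the coefficients of $\rho^1$ yields
\[
2C+\kappa-s=\Big(2\sum_ic_ip_{i,1}\Big)C+\sum_ip_{i,1/2}^2 .
\]
The coefficient of $s^3$ forces the bracket to equal $2$. Then $\kappa-s$ is a sum of squares in $\R[s]$, which is false.
\end{proof}

We now describe the configuration that produces \eqref{eq:model}.

\begin{definition}\label{def:edge}
A \emph{twisted edge} of $F\subset\R^n$ is a Nash map $\sigma\colon J\times(-\rho_0,\rho_0)\to\R^n$, with $J$ an open interval and $\sigma(t,\rho)\in F$ for $\rho\ge0$, such that $\gamma(t):=\sigma(t,0)$ and $\nu(t):=\partial_\rho\sigma(t,0)$ satisfy the following for all $t\in J$:
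\begin{itemize}
\item[(E1)] $\dim N_F(\gamma(t))=n-1$;
\item[(E2)] $\gamma'(t)$ and $\gamma''(t)$ span a plane that contains neither $\gamma'''(t)$ nor $\nu(t)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:edge}
If a compact semialgebraic set $F\subset\R^n$ has a twisted edge, then $\Q(F)$ is not a spectrahedral shadow.
\end{theorem}

\begin{proof}
Suppose that $\Q(F)$ is a shadow, and take $U$ from Lemma~\ref{lem:factor}. We construct nonnegative quadratics whose rescaled restrictions to $\sigma$ converge to \eqref{eq:model}.

\medskip\noindent\emph{Step 1: coordinates.}
By (E1) we can choose linearly independent forms $n_1(t),\dots,n_{n-1}(t)\in N_F(\gamma(t))$ that depend semialgebraically on $t$. Fix $t_0\in J$ near which these forms are continuous, and at which Lemma~\ref{lem:puiseux} applies to the pullbacks under $\sigma$ of a basis of $U$. Translate so that $t_0=0$ and $\gamma(0)=0$. We may then regard $\sigma^*U$ as a subspace of some $\mathcal O_d$. In the rest of this step, $\gamma',\gamma'',\gamma''',\nu$ denote the values at $0$.

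By (E2), some linear form $Z$ vanishes on $\gamma'$ and $\gamma''$ but on neither $\gamma'''$ nor $\nu$. Replacing $t$ by $-t$ if necessary, and rescaling $Z$ and $\rho$, we arrange that
\[
Z(\gamma''')=6,\qquad Z(\nu)=1 .
\]

The function $t\mapsto n_i(0)(\gamma(t))$ has a minimum at $0$. So $n_i(0)$ vanishes on $\gamma'$ and is nonnegative on $\gamma''$. The $n_i(0)$ form a basis of the annihilator of $\gamma'$, so they do not all vanish on $\gamma''$. Let $Y$ be the positive multiple of $\sum_in_i(0)$ with $Y(\gamma'')=2$. Finally, let $X$ be any linear form with $X(\gamma')=1$.

Near the origin, reparametrize the curve by $X$ and call it $\Gamma(X)$. For some $a\in\R$,
\begin{equation}\label{eq:curve}
Y(\Gamma(X))=X^2+aX^3+O(X^4),\qquad Z(\Gamma(X))=X^3+O(X^4).
\end{equation}
For a point $P$ with $|X(P)|$ small, put
\[
\xi:=P-\Gamma(X(P))\in\ker X,\qquad u:=Y(\xi),\qquad w:=Z(\xi).
\]

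Suppose that $P\in\conv F$, and let $t$ be the parameter with $\gamma(t)=\Gamma(X(P))$. Then $n_i(t)(\xi)\ge0$ for all $i$. The $n_i(0)$ restrict to a basis of the dual of $\ker X$. Hence, for small $t$, the sum $\sum_in_i(t)(\xi)=\sum_i|n_i(t)(\xi)|$ is at least a fixed positive multiple of $\|\xi\|$. By continuity, the same holds for $\sum_in_i(0)(\xi)$. So there are $c,\eta_0>0$ such that
\begin{equation}\label{eq:wedge}
u\ge2c|w|\quad\text{and}\quad Y\ge X^2/2\qquad\text{on }\ \conv F\cap\{|X|\le\eta_0\}.
\end{equation}

Define the quadratic $q:=Y-X^2-aXY$. By \eqref{eq:curve} we have $q=(1-aX)u+O(X^4)$. After shrinking $\eta_0$ there is a constant $K_1$ with
\begin{equation}\label{eq:q}
q\ge c|w|-K_1X^4\qquad\text{on }\ F\cap\{|X|\le\eta_0\}.
\end{equation}

\medskip\noindent\emph{Step 2: a family of nonnegative quadratics.}
For $\eps>0$ put $x:=X/\eps$, $y:=Y/\eps^2$ and $z:=Z/\eps^3$. For $\delta>0$ define
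\[
f_{\eps,\delta}:=(z-x)^2+(1+\delta)y^2-xz+\frac{2}{c}\cdot\frac{q}{\eps^3}.
\]

\smallskip\noindent\emph{Claim:} For each $\delta>0$ we have $f_{\eps,\delta}\ge0$ on $F$ for all sufficiently small $\eps$.

\smallskip\noindent\emph{Proof of claim:}
First consider points of $F$ with $|X|\le\eta_0$. Write
\[
y=y_0+u/\eps^2,\qquad z=z_0+\bar w,\qquad \bar w:=w/\eps^3,
\]
where $y_0$ and $z_0$ are the values of $y$ and $z$ at $\Gamma(X)$. By \eqref{eq:curve}, after shrinking $\eta_0$ independently of $\eps$ and $\delta$, we have
\[
y_0\ge x^2/2,\qquad z_0=\theta x^3\ \text{ with }\theta\ge\tfrac12,\qquad |y_0^2-xz_0|\le K_2|X|x^4
\]
for a constant $K_2$. Since $u\ge0$, we get $y^2\ge y_0^2$ and $x^4\le4y^2$. Therefore
\[
y^2-xz\ge-x\bar w-4K_2|X|y^2 .
\]
From \eqref{eq:q} we get
\[
\frac{2}{c}\cdot\frac{q}{\eps^3}\ge2|\bar w|-\frac{8K_1}{c}\,\eps y^2 .
\]
Hence, with a constant $K>0$ independent of $\eps$ and $\delta$,
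\begin{equation}\label{eq:est}
f_{\eps,\delta}\ge\big[(z-x)^2-x\bar w+2|\bar w|\big]+\big(\delta-K|X|-K\eps\big)y^2 .
\end{equation}

The square bracket is nonnegative. This is clear if $x\bar w\le0$ or $|x|\le2$. Otherwise $x$, $\bar w$ and $z_0-x$ have the same sign, and $|z_0-x|\ge|x|^3/2-|x|\ge|x|$. Then
\[
(z-x)^2\ge(|\bar w|+|x|)^2\ge x\bar w .
\]
Put $\eta:=\min\{\eta_0,\delta/(2K)\}$. By \eqref{eq:est}, $f_{\eps,\delta}\ge0$ on $F\cap\{|X|\le\eta\}$ whenever $\eps\le\delta/(2K)$.

Now let $P\in F$ with $|X(P)|\ge\eta$. The point $\eta P/|X(P)|$ lies in $\conv F$, so \eqref{eq:wedge} gives $Y(P)\ge\eta^2/2$. We have $(z-x)^2-xz\ge-\frac54x^2$, and $X$ and $q$ are bounded on $F$. It follows that
\[
f_{\eps,\delta}(P)\ge\frac{\eta^4}{4\eps^4}-O(\eps^{-3}),
\]
uniformly in $P$. This is positive for small $\eps$, and the claim is proved.

\medskip\noindent\emph{Step 3: the limit.}
Choose $\delta_j\to0^+$ and $\eps_j\to0^+$ such that $f_{\eps_j,\delta_j}\ge0$ on $F$. By Lemma~\ref{lem:factor}, the functions $g_j:=f_{\eps_j,\delta_j}\circ\sigma$ lie in $\Sigma(\sigma^*U)^2$.

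Uniformly for $(s,\rho)\in\mathcal B$ we have
\[
\sigma(\eps s,\eps^3\rho)=\gamma(\eps s)+\eps^3\rho\,\nu(0)+O(\eps^4).
\]
Moreover $q(\gamma(t))=O(t^4)$, and the differential of $q$ at the origin is $Y$. Thus, at the point $\sigma(\eps s,\eps^3\rho)$ and as $\eps\to0^+$,
\[
x\to s,\qquad y\to s^2,\qquad z\to s^3+\rho,\qquad q/\eps^3\to Y(\nu(0))\,\rho .
\]
So $g_j(\eps_js,\eps_j^3\rho)$ converges uniformly on $\mathcal B$ to
\[
(\rho+s^3-s)^2+s^4-s(s^3+\rho)+\kappa\rho,\qquad\kappa:=2Y(\nu(0))/c .
\]
This is the polynomial \eqref{eq:model}. By Proposition~\ref{prop:limit} it is a sum of squares in $\R[s,\rho^{\pm1/d}]$, contradicting Lemma~\ref{lem:model}.
\end{proof}

\subsection{From edges to strata of higher dimension}

Strata of higher dimension are reduced to curves by slicing.

\begin{lemma}\label{lem:slice}
Let $M\subset F$ be a connected Nash manifold of dimension $k\ge1$ that lies in no affine space of dimension $k+1$. Assume $\dim N_F(P)=n-k$ for all $P\in M$. Then there are an affine subspace $H$ of dimension $n-k+1$ and a Nash arc $\gamma\colon J\to M\cap H$ such that, for all $t\in J$:
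\begin{itemize}
\item[(i)] $H$ is transversal to $M$ at $\gamma(t)$;
\item[(ii)] $\gamma'(t),\gamma''(t),\gamma'''(t)$ are linearly independent;
\item[(iii)] the normal cone of $F\cap H$ in $H$ at $\gamma(t)$ has dimension $\dim H-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the Zariski closure of $M$ in complex projective space. It has dimension $k$, and it is irreducible because $M$ is a connected analytic manifold. Its linear span has dimension $r\ge k+2$.

A general hyperplane section of an irreducible variety of dimension at least two is irreducible, and it spans a hyperplane in the span of the variety \cite[Proposition~18.10]{Ha92}. Apply this $k-1$ times. A general linear space of codimension $k-1$ then meets $W$ in an irreducible curve whose span has dimension $r-k+1\ge3$.

The real affine spaces of codimension $k-1$ that meet $M$ transversally at some point form a nonempty open set in the Euclidean topology. This set is Zariski dense, so it contains a general $H$. Near a transversal point, $M\cap H$ is a Nash arc. The arc is Zariski dense in the irreducible curve above, so it is not planar. Since it is analytic, (ii) holds on a subinterval.

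The forms in $N_F(\gamma(t))$ annihilate the tangent space of $M$. By transversality, restriction to $H$ is injective on their span. So the normal cone of $F\cap H$ has dimension at least $n-k=\dim H-1$. It cannot have larger dimension, because it annihilates $\gamma'(t)$.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $F\subset\R^n$ be compact, convex and semialgebraic, and assume that $\Q(F)$ is a spectrahedral shadow. Let $M\subset F$ be a connected Nash manifold of dimension $k\ge1$ with $\dim N_F(P)=n-k$ for all $P\in M$. Then $M$ lies in an affine space of dimension $k+1$.
\end{theorem}

\begin{proof}
Suppose not, and take $H$ and $\gamma$ from Lemma~\ref{lem:slice}. Fix $t_0\in J$. The arc is not planar, so it contains a point $o$ outside its osculating plane at $t_0$. Put
\[
\sigma(t,\rho):=(1-\rho)\gamma(t)+\rho\,o .
\]
By convexity, $\sigma(t,\rho)\in F\cap H$ for $0\le\rho\le1$. Condition (E2) holds for $t$ near $t_0$, and (E1) is part (iii) of the lemma. So $F\cap H$ has a twisted edge. But $\Q(F\cap H)$ is a shadow by Lemma~\ref{lem:ops}, contradicting Theorem~\ref{thm:edge}.
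\end{proof}

\section{Application: two trust regions}\label{sec:cdt}

We call a quadratic \emph{split} if it is a product of two real polynomials of degree at most one. The negative statement needs only one point at which two constraints cross, and it allows further constraints.

\begin{proposition}\label{prop:many}
Let $n\ge3$ and $F=\{q_1\le0,\dots,q_m\le0\}\subset\R^n$, where the $q_i$ are convex quadratics and $q_1$ is strictly convex. Assume that at some point of $F$ exactly $q_1$ and $q_2$ vanish, with linearly independent gradients. If $\Q(F)$ is a shadow, then $q_2-\lambda q_1$ is split for some $\lambda\in\R$.
\end{proposition}

\begin{proof}
Near the given point, $\{q_1=q_2=0\}$ is a connected Nash manifold $M\subset F$ of dimension $n-2\ge1$. Its normal cones contain $-dq_1$ and $-dq_2$, so they have dimension two. By Theorem~\ref{thm:flat}, $M$ lies in a hyperplane $H=\{\ell=0\}$.

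The restriction $q_1|_H$ is strictly convex, and its zero set has positive dimension. So that zero set is the boundary of an ellipsoid in $H$, and $q_1|_H$ is irreducible. Since $q_2$ vanishes on an open part of this boundary, $q_2|_H=\lambda q_1|_H$ for some $\lambda$. Hence $\ell$ divides $q_2-\lambda q_1$.
\end{proof}

\begin{theorem}\label{thm:cdt}
Let $n\ge3$, let $q_1,q_2$ be strictly convex quadratics, and put $E_i=\{q_i\le0\}\subset\R^n$. Assume that $q_1$ and $q_2$ have a common zero, and that their gradients are linearly independent at every common zero. Then $\Q(E_1\cap E_2)$ is a spectrahedral shadow if and only if $q_2-\lambda q_1$ is split for some $\lambda\in\R$.
\end{theorem}

\begin{proof}
``$\Rightarrow$'' This is Proposition~\ref{prop:many}.

``$\Leftarrow$'' Let $q_2-\lambda q_1=\ell_1\ell_2$. At a common zero of $q_1$ and $q_2$, the product $\ell_1\ell_2$ vanishes and its gradient does not. So one factor is nonconstant. Restricting to the hyperplane where that factor vanishes and comparing quadratic parts gives $\lambda>0$.

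The set $L=\{\ell_1=\ell_2=0\}$ is empty or an affine space of positive dimension. If it met $E_1$, it would meet $\partial E_1$. At such a point we would have $q_1=q_2=0$ and $dq_2=\lambda\,dq_1$, which is excluded. So $L$ misses $E_1$. It also misses $E_2$, because $q_2=\lambda q_1$ on $L$.

Since $\lambda>0$,
\[
E_1\cap E_2=\big(E_1\cap\{\ell_1\ell_2\le0\}\big)\cup\big(E_2\cap\{\ell_1\ell_2\ge0\}\big).
\]
This is a union of at most four sets $E_i\cap\{\pm\ell_1\ge0,\ \pm\ell_2\ge0\}$. Those with empty interior can be discarded, because $E_1\cap E_2$ is a convex body. Each remaining set is an ellipsoid with at most two cuts that do not meet in it. The theorem of \cite{BY15} and Lemma~\ref{lem:ops}(ii) finish the proof.
\end{proof}

\begin{example}\label{ex:cdt}
In $\R^3$ take
\[
q_1=x^2+y^2+z^2-1,\qquad q_2=x^2+3y^2+4z^2-2 .
\]
Both vanish at $(1,1,0)/\sqrt2$, with independent gradients. The homogenization of $q_2-\lambda q_1$ has the matrix $\operatorname{diag}(1-\lambda,\,3-\lambda,\,4-\lambda,\,\lambda-2)$. Its rank is at least three for every $\lambda$, whereas a split quadratic has rank at most two. By Proposition~\ref{prop:many}, $\Q(E_1\cap E_2)$ is not a shadow.

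Adding the squares of further variables to both $q_i$ gives an example in every dimension $n\ge3$, by Lemma~\ref{lem:ops}(i).
\end{example}

Each fixed level of the moment--sum of squares hierarchy defines a shadow containing $\Q(F)$. So do the relaxations of \cite{BA13,An17,Bu23,BA26}. For the ellipsoids of Example~\ref{ex:cdt}, the closure of such a shadow is again a shadow, and so is strictly larger than $\Q(F)$. Each of these relaxations therefore has a gap for some quadratic objective.

\section{Application: products and spherical domains}\label{sec:prod}

\begin{corollary}\label{cor:prod}
Let $F_1\subset\R^{n_1}$ and $F_2\subset\R^{n_2}$ be semialgebraic convex bodies, neither of which is a polytope. Then $\Q(F_1\times F_2)$ is not a spectrahedral shadow.
\end{corollary}

\begin{proof}
The boundary of $F_i$ is the closure of a finite union of connected Nash hypersurfaces. If each of them lay in a hyperplane, $F_i$ would be a polytope. So one of them, say $M_i$, affinely spans $\R^{n_i}$. The normal cones of $F_i$ along $M_i$ are rays.

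The manifold $M_1\times M_2$ has codimension two, and the normal cones of $F_1\times F_2$ along it have dimension two. It lies in no hyperplane. Now apply Theorem~\ref{thm:flat}.
\end{proof}

For example, quadratic programming over a product of two discs has no exact semidefinite formulation.

In the last application $F$ is not convex. By a \emph{compact domain with Nash boundary} in the unit sphere $S^{n-1}\subset\R^n$ we mean a compact semialgebraic $(n-1)$-dimensional submanifold with boundary, whose boundary is a Nash manifold.

\begin{corollary}\label{cor:sphere}
Let $n\ge3$ and let $D\subset S^{n-1}$ be a compact domain with Nash boundary. Then $\Q(D)$ is a spectrahedral shadow if and only if every component of $\partial D$ is the intersection of $S^{n-1}$ with a hyperplane.
\end{corollary}

\begin{proof}
``$\Leftarrow$'' By Lemma~\ref{lem:ops}(ii) we may assume that $D$ is connected. Then $D$ is the complement of finitely many open caps $S^{n-1}\cap\{\ell_i<0\}$ with disjoint closures. No two of the $\ell_i$ have a common zero in the unit ball. Otherwise their common zero set, an affine space of positive dimension, would meet the sphere.

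By \cite{BY15}, the quadratic hull of $\{\|x\|\le1,\ \ell_i\ge0\text{ for all }i\}$ is a shadow. Apply Lemma~\ref{lem:ops}(i) with $f=1-\|x\|^2$.

``$\Rightarrow$'' A component of $\partial D$ that lies in a hyperplane is open and closed in the connected section of the sphere by that hyperplane, and so equals it. Suppose therefore that some component $M$ lies in no hyperplane.

At $P\in M$, the tangent hyperplane of the sphere supports $D$. There is also a small open cap, disjoint from $D$, whose boundary passes through $P$. The hyperplane of that cap is a second supporting hyperplane. Hence $\dim N_D(P)=2$.

Lemma~\ref{lem:slice} gives a three-dimensional $H$ and an arc $\gamma\subset M\cap H$. By transversality, $D\cap H$ is near $\gamma$ a Nash surface with boundary $\gamma$, lying on the two-sphere $S^{n-1}\cap H$. Let $\sigma$ be a local Nash parametrization of this surface with $\sigma(t,0)=\gamma(t)$.

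The vector $\gamma''$ has a nonzero component normal to the two-sphere. So the osculating plane of $\gamma$ meets the tangent plane of the two-sphere only in the tangent line of $\gamma$, and it does not contain $\nu$. Thus $\sigma$ is a twisted edge of $D\cap H$. By Theorem~\ref{thm:edge} and Lemma~\ref{lem:ops}(i), $\Q(D)$ is not a shadow.
\end{proof}

\end{document}
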